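\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of Horton's conjecture on strong starters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horton conjectured that every nontrivial finite abelian group of odd order other than $\Z_3$, $\Z_5$, $\Z_9$ and $\Z_3\times\Z_3$ has a strong starter, and he reduced the conjecture to five infinite families of groups. Wang, Feng, Liu and Sun recently settled these families, using several constructions and more than two hundred individually listed pairs. We settle all five with one construction, which applies to $\Z_{3m}$ and $\Z_3\times\Z_m$ for every odd $m\ge7$. It consists of six arithmetic progressions of pairs and at most four further pairs, and we verify it in full by hand.
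\end{abstract}

\section{Introduction}

Let $G$ be a finite abelian group of odd order. A \emph{starter} in $G$ is a partition of $G\setminus\{0\}$ into pairs $\{x,y\}$ whose differences $\pm(x-y)$ cover $G\setminus\{0\}$. It is \emph{strong} if the sums $x+y$ are distinct and nonzero. The following theorem was conjectured by Horton \cite{H} and proved in November 2026 by Wang, Feng, Liu and Sun \cite{WFLS}.

\begin{theorem}\label{main}
A nontrivial finite abelian group of odd order has a strong starter if and only if it is not isomorphic to $\Z_3$, $\Z_5$, $\Z_9$ or $\Z_3\times\Z_3$.
\end{theorem}

\paragraph{Previous work.}
Mullin and Nemeth \cite{MN} and Chong and Chan \cite{CC} constructed strong starters in finite fields. Gross and Leonard \cite{GL} gave a recursive construction. Dinitz and Stinson settled the cyclic groups of order below $1000$ by computer, using their hill-climbing algorithm \cite{DS}. Horton settled the groups of order prime to $6$, and he identified the cases that remained open.

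\begin{theorem}[Horton {\cite[Theorem 2.14]{H}}]\label{red}
Theorem \ref{main} holds provided that the following groups have strong starters:
\[
\Z_{3p},\quad \Z_{9p},\quad \Z_3\times\Z_3\times\Z_p\quad(p>5\text{ prime}),
\qquad \Z_{3^a}\quad(a\ge7),\qquad \Z_{5\cdot3^a}\quad(a\ge4).
\]
\end{theorem}

These families stayed open for over thirty-five years. Ogandzhanyants, Sadov and Kondratieva \cite{OSK} gave a method for $\Z_{3m}$, but it depends on solving a Sudoku-type problem in each instance.

As far as I know, the proof in \cite{WFLS} is the only previous proof of Theorem \ref{main}. It also rests on Theorem \ref{red}, and it has two separate parts.
\begin{itemize}
\item For $\Z_v$ with $3\mid v$ and $v\ge201$, it uses twelve progressions of pairs in each of four residue classes modulo $24$. These require $96$ tabulated constants and $166$ further pairs. One class is verified in the text, and the other three are left to the reader and to a program. Smaller $v$ are covered by the Dinitz--Stinson search.
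\item For $\Z_3\times\Z_3\times\Z_p$, it builds frame starters in five cases, using the multiplicative structure of $\Z_p$ and $68$ more listed pairs.
\end{itemize}

\paragraph{What is new.}
Every group in Horton's list has a cyclic subgroup of index $3$. In particular, $\Z_3\times\Z_3\times\Z_p\cong\Z_3\times\Z_{3p}$. By working in the three cosets of this subgroup we treat the cyclic and noncyclic groups together.

\begin{theorem}\label{new}
For every odd $m\ge7$, the groups $\Z_{3m}$ and $\Z_3\times\Z_m$ have a strong starter consisting of six arithmetic progressions of pairs and at most four further pairs.
\end{theorem}

The proof of Theorem \ref{new} uses no earlier result and no computer, and the formulas hold from order $21$ on. The only result quoted in our proof of Theorem \ref{main} is therefore Horton's reduction. The use of arithmetic progressions of pairs goes back to Skolem \cite{S} and is also the method of \cite{WFLS}. Sorting differences by cosets is in the spirit of Bose's pure and mixed differences \cite{B}.

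\section{The construction}

It is enough to find an element $\omega\in G$ and a set of pairs such that
\begin{enumerate}
\item[(a)] the pairs partition $G\setminus\{\omega\}$;
\item[(b)] their differences $\pm(x-y)$ cover $G\setminus\{0\}$;
\item[(c)] their sums, together with $2\omega$, are all distinct.
\end{enumerate}
Translating all the pairs by $-\omega$ then gives a strong starter.

Let $m\ge7$ be odd. We say that we are in \emph{Case I} if $m=4t+1$ (so $t\ge2$), and in \emph{Case II} if $m=4t+3$ (so $t\ge1$). Put $s=t-1$ in Case I and $s=t$ in Case II, so that $m=2s+2t+3$. Take the integers $\alpha,\beta,q,c,w$ and the element $\omega$ from the following table. The subscripts in the last column are explained below.
\[
\begin{array}{c|c|c|ccccc|c}
\text{row}&m&G&\alpha&\beta&q&c&w&\omega\\ \hline
1&4t+1&\Z_3\times\Z_m&0&0&2t&6t+3&3t&(q+1-t)_-\\
2&4t+1&\Z_{3m}&0&0&2t+2&6t+5&t&(q+1-t)_-\\
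3&4t+3&\Z_3\times\Z_m&0&2&2t+4&6t+9&2t+2&(t+1)_0\\
4&4t+3&\Z_{3m}&2&0&2t+1&6t+5&-1&(3t+1)_0
\end{array}
\]
Put $\delta=c-2q$. In every row, $\delta\in\{2t+1,\,2t+3\}$.

In $\Z_{3m}$ let $h=3$ and $g=c$. In $\Z_3\times\Z_m$ let $h=(0,1)$ and $g=(1,c/3)$. In every row, $h$ has order $m$, $g\notin\langle h\rangle$, and $3g=ch$. Thus $G$ is the union of three cosets $G_0,G_+,G_-$ of $\langle h\rangle$, whose elements we write as
\[
x_0=xh,\qquad x_+=xh+g,\qquad x_-=xh-g .
\]
We call $x$ the \emph{coordinate}; it is an integer determined modulo $m$. Since $3g=ch$, we have
\[
x_++y_+=(x+y+c)_-,\qquad x_-+y_-=(x+y-c)_+,\qquad y_--x_+=(y-x-c)_+ .
\]
The other sums and differences that we need do not involve $c$.

Here are the pairs, each with one of its two differences and with its sum.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|l|l}
&\text{range}&\text{pair}&\text{difference}&\text{sum}\\ \hline
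A&1\le i\le t&(-i)_+,\ (3i-1)_+&(4i-1)_0&(2q+2i-1+\delta)_-\\
B&1\le i\le t&(1-\alpha-i)_0,\ (3i-2)_+&(4i-3+\alpha)_+&(2i-1-\alpha)_+\\
C&1\le i\le s&i_0,\ (3i)_+&(2i)_+&(4i)_+\\
D&1\le i\le s&(q+1-i)_-,\ (q+3i+2)_-&(4i+1)_0&(2i+3-\delta)_+\\
E&1\le i\le t&(q-\beta-i)_0,\ (q+3i-2)_-&(2-\beta-4i)_+&(2q+2i-2-\beta)_-\\
F&1\le i\le t&(q-1+i)_0,\ (q+3i)_-&(-2i-1)_+&(2q+4i-1)_-\\ \hline
P_0&&w_0,\ (w+1)_0&1_0&(2w+1)_0\\
P_1&&0_+,\ (q+2)_-&(q-c+2)_+&(q+2)_0\\
P_2&&(-t-1)_+,\ (q-t)_-&(q-c+1)_+&(q-2t-1)_0\\
P_3&\text{Case II only}&(3t+1)_+,\ (q+3t+1)_-&(q-c)_+&(q+6t+2)_0
\end{array}
\]

In each progression, the first entry moves in steps of $\pm1$ and the second in steps of $3$. The second entries interlace, three progressions at a time, to fill intervals. The differences and sums move in steps of $2$ or $4$, so they can be kept apart by parity and by residues modulo $4$, whether or not $3$ divides $m$.

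\section{Proof of Theorem \ref{new}}

We check (a), (b) and (c) one coset at a time, listing only coordinates. We write $[a,b]$ for $\{a,a+1,\dots,b\}$.

\subsection*{(a) The elements}

We show that in each coset the entries of the pairs, together with $\omega$ if it lies there, run exactly once through $m$ consecutive integers.

\emph{In $G_+$.} The pairs $P_1$, $P_2$ and the first entries of $A$ give $[-t-1,0]$. The second entries of $A,B,C$ give $[1,3t-1]$ in Case I. In Case II, together with $P_3$, they give $[1,3t+1]$.

\emph{In $G_-$.} Subtract $q$ from every coordinate. The pair $P_2$, the first entries of $D$ and, in Case I, the element $\omega$ give $[-t,0]$. The pair $P_1$ and the second entries of $D,E,F$ give $[1,3t]$ in Case I. In Case II, together with $P_3$, they give $[1,3t+2]$.

\emph{In $G_0$.} Below, the four intervals come from $B,C,E,F$ in this order, the two-element set comes from $P_0$, and the singleton comes from $\omega$.
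\[
\begin{array}{ll}
\text{Row 1:}&[1-t,0],\ [1,t-1],\ [t,2t-1],\ [2t,3t-1],\ \{3t,3t+1\}.\\
\text{Row 2:}&[1-t,0],\ [1,t-1],\ \{t,t+1\},\ [t+2,2t+1],\ [2t+2,3t+1].\\
\text{Row 3:}&[1-t,0],\ [1,t],\ \{t+1\},\ [t+2,2t+1],\ \{2t+2,2t+3\},\ [2t+4,3t+3].\\
\text{Row 4:}&[-1-t,-2],\ \{-1,0\},\ [1,t],\ [t+1,2t],\ [2t+1,3t],\ \{3t+1\}.
\end{array}
\]

\subsection*{(b) The differences}

\emph{In $G_0$.} The differences listed for $P_0$, $A$ and $D$ are $1,3,5,\dots,m-2$. With their negatives they give all nonzero residues modulo $m$.

\emph{In $G_+$.} Modulo $m$, the progression $C$ gives $2,4,\dots,2s$, and $F$ gives $2s+2,2s+4,\dots,m-3$. The progression $B$ gives $1+\alpha,5+\alpha,\dots,4t-3+\alpha$. Since $m=4t+1+\alpha+\beta$ in every row, $E$ gives $3+\alpha,7+\alpha,\dots,4t-1+\alpha$. The residues still missing are
\[
0,-1\ \text{ in rows 1 and 2};\qquad 0,-1,-2\ \text{ in row 3};\qquad 1,0,-1\ \text{ in row 4}.
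\]
Now $q-c\equiv-2\pmod m$ in rows 1--3, and $q-c\equiv-1\pmod m$ in row 4. So the missing residues are exactly the differences of $P_1$, $P_2$ and, in Case II, $P_3$.

The negatives of these differences cover $G_-=-G_+$.

\subsection*{(c) The sums}

As $m$ is odd, two distinct integers are incongruent modulo $m$ if they have the same parity and differ by less than $2m$. The integers used below for $G_+$ and $G_-$ all lie in $[-2,m+2]$, and $m+4<2m$. In each of these two cosets it therefore suffices to show that the integers are distinct, and that each odd one differs from each even one by less than $m$.

\emph{In $G_+$.} In Case I we have $2\omega=(2-2t-\delta)_+=(2t+3-\delta)_+$, which is the formula for the sum of $D$ at $i=t$. Hence, in both cases, the sums from $D$, and $2\omega$ if it lies in $G_+$, are represented by the integers
\[
m+2i+3-\delta\qquad(1\le i\le t).
\]
These are distinct odd integers in $[2t+3,m+2]$. The progression $B$ gives distinct odd integers in $[-1,2t-1]$, and $C$ gives distinct even integers in $[4,m-3]$. An odd value and an even value differ by at most $m-2$.

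\emph{In $G_-$.} Subtract $2q$ from every coordinate. Then $E$ gives distinct even integers in $[-\beta,2t-2]$, $A$ gives distinct even integers in $[2t+2,4t+2]$, and $F$ gives distinct odd integers in $[3,4t-1]$. An odd value and an even value differ by at most $4t-1+\beta<m$.

\emph{In $G_0$.} Modulo $m$, the sums of $P_0,P_1,P_2$, followed in Case II by the sum of $P_3$ and by $2\omega$, are as follows.
\[
\begin{array}{ll@{\qquad}ll}
\text{Row 1:}&2t,\ 2t+2,\ 4t.&\text{Row 3:}&2,\ 2t+6,\ 3,\ 0,\ 2t+2.\\
\text{Row 2:}&2t+1,\ 2t+4,\ 1.&\text{Row 4:}&-1,\ 2t+3,\ 0,\ -3,\ 2t-1.
\end{array}
\]
Row 4 is row 3 shifted by $-3$, so only rows 1--3 need checking. For $t\ge2$, each of them consists of distinct integers in $[0,m-1]$. If $t=1$, then $m=7$ and row 3 reduces to $2,1,3,0,4$.

This proves (a), (b) and (c), and hence Theorem \ref{new}.\qed

\paragraph{Example.}
For $\Z_{21}$ we use row 4 with $t=1$, so $g=11$, $h=3$ and $\omega=12$. After translation by $-\omega$, the pairs $A,\dots,F,P_0,\dots,P_3$ are
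\[
\{17,5\},\ \{3,2\},\ \{12,8\},\ \{7,1\},\ \{15,10\},\ \{18,16\},\ \{6,9\},\ \{20,13\},\ \{14,4\},\ \{11,19\}.
\]
Up to sign their differences are $9,1,4,6,5,2,3,7,10,8$. Their sums are $1,5,20,8,4,13,15,12,18,9$.

\section{Proof of Theorem \ref{main}}

Each group listed in Theorem \ref{red} is isomorphic to $\Z_{3m}$ or $\Z_3\times\Z_m$ for some odd $m\ge7$. It therefore has a strong starter by Theorem \ref{new}. By Theorem \ref{red}, so does every nontrivial finite abelian group of odd order apart from the four exceptions.

It is well known that the exceptions have no strong starter, and we include a proof for completeness. In $\Z_3$ the only available pair has sum $0$. In $\Z_5$ the pair with difference $\pm1$ cannot be $\{2,3\}$, whose sum is $0$. The two pairs would then be $\{1,2\}$ and $\{3,4\}$, which have the same difference.

Finally, suppose that a group of order $9$ has a strong starter, and let $K=\{0,k,-k\}$ be a subgroup of order $3$. Exactly one pair lies inside a coset of $K$, namely the pair with difference $\pm k$. This coset is not $K$, since $k+(-k)=0$. Call it $K'$, and call the third coset $K''$. The three elements of $K''$ must be paired with $k$, $-k$ and the remaining element of $K'$. So there are pairs $\{k,y\}$ and $\{-k,y'\}$ with $y'=y\pm k$. As observed in \cite[Theorem 2.1(iv)]{OSK} for cyclic groups, this is impossible: the two pairs have the same difference if $y'=y+k$, and the same sum if $y'=y-k$.\qed

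\begin{thebibliography}{9}

\bibitem{B} R.~C. Bose, On the construction of balanced incomplete block designs, \emph{Ann. Eugenics} 9 (1939), 353--399.

\bibitem{CC} B.~C. Chong and K.~M. Chan, On the existence of normalized Room squares, \emph{Nanta Math.} 7 (1974), 8--17.

\bibitem{DS} J.~H. Dinitz and D.~R. Stinson, A fast algorithm for finding strong starters, \emph{SIAM J. Algebraic Discrete Methods} 2 (1981), 50--56.

\bibitem{GL} K.~B. Gross and P.~A. Leonard, The existence of strong starters in cyclic groups, \emph{Utilitas Math.} 7 (1975), 187--195.

\bibitem{H} J.~D. Horton, Orthogonal starters in finite abelian groups, \emph{Discrete Math.} 79 (1989/90), 265--278.

\bibitem{MN} R.~C. Mullin and E. Nemeth, An existence theorem for Room squares, \emph{Canad. Math. Bull.} 12 (1969), 493--497.

\bibitem{OSK} O. Ogandzhanyants, S. Sadov and M. Kondratieva, The triplication method for constructing strong starters, arXiv:2603.08381 (2026).

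\bibitem{S} Th. Skolem, On certain distributions of integers in pairs with given differences, \emph{Math. Scand.} 5 (1957), 57--68.

\bibitem{WFLS} X. Wang, T. Feng, H. Liu and W. Sun, Existence of strong starters in finite abelian groups, arXiv:2611.35827 (2026).

\end{thebibliography}

\end{document}
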